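\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}
\allowdisplaybreaks

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\Var}{\operatorname{Var}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Precise large deviations in geometric LPP: a short proof]{A short proof of the precise large deviations in geometric last passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Byun, Charlier, Moreillon and Simm expanded both tail probabilities of the geometric last passage time through the constant order. Their lower tail formulas rest on a Riemann--Hilbert analysis of Hankel determinants. We give an elementary proof of the expansions. For the lower tail, an integration by parts in the Jacobi unitary ensemble writes the logarithmic derivative of the probability as an explicit function of a free real variable plus a nonnegative term. Maximising the explicit function gives the rate, and one more integration by parts gives the constant. No equilibrium measure is needed, almost-square and rectangular lattices are treated together, and the error terms improve to $O(1/N)$.
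\end{abstract}

\maketitle

\section{Introduction and main results}

Fix $q\in(0,1)$, and attach to the sites of $\mathbb{Z}_{>0}^2$ independent weights with $\PP(\omega_{i,j}=k)=(1-q^2)q^{2k}$, $k\ge0$. In geometric last passage percolation (LPP) one studies
\[
G_{n,m}=\max_{\pi}\sum_{(i,j)\in\pi}\omega_{i,j},
\]
where $\pi$ runs over the up-right paths from $(1,1)$ to $(n,m)$. Johansson \cite{Joh00} proved that $G_{\lfloor\gamma N\rfloor,N}/N$ concentrates at
\[
\omega(\gamma,q)=\frac{(1+q\sqrt\gamma)^2}{1-q^2}-1,
\]
and that large deviations have speed $N^2$ below this value and speed $N$ above it. Byun, Charlier, Moreillon and Simm \cite[Theorems 1.1--1.3]{BCMS} computed both tails through the constant order. The purpose of this paper is to prove their three theorems by elementary means.

For $\gamma\ge1$ and $\delta>0$ we write throughout
\begin{equation}\label{params}
t=1-q^2,\qquad \alpha=\gamma-1,\qquad \kappa=1+\gamma+\delta,\qquad \phi(c)=\tfrac12c^2\log c .
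\end{equation}
When $\delta<\omega(\gamma,q)$, let $z$ be the largest solution in $(0,1)$ of
\begin{equation}\label{zeq}
\frac{\alpha^2t}{z^2}+\frac{\delta^2(1-t)}{(1-z)^2}=\kappa^2
\end{equation}
(see Lemma~\ref{lem:z}), and put
\[
u=\frac{\alpha}{\kappa z},\qquad v=\frac{\delta}{\kappa(1-z)},\qquad w=v^2-u^2,\qquad \mm=tu^2 .
\]
With $\zeta$ denoting the Riemann zeta function, define
\begin{align}
\begin{split}\label{F0}
F_0&=\gamma\log t+\delta\log(1-t)+\log\tfrac{1-u^2}{4}+\tfrac{\alpha^2}{2}\log(\kappa z)+\tfrac{\delta^2}{2}\log\big(\kappa(1-z)\big)\\
&\quad+\kappa\alpha\log\tfrac{1+u}{2}+\kappa\delta\log\tfrac{1+v}{2}-\alpha\delta\log\tfrac{u+v}{2}\\
&\quad+\phi(\kappa)-\phi(\gamma)-\phi(1+\delta)-\phi(\gamma+\delta),
\end{split}\\
F_1&=\zeta'(-1)+\frac1{12}\log\frac{16\gamma(1+\delta)(\gamma+\delta)}{\kappa^5z(1-z)w^2}-\frac{\log(z-t)}8-\frac{\log(z-\mm)}{24}.\label{F1}
\end{align}

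\begin{thm}[\textbf{Lower tail probability}]\label{thm:lower}
Fix $q\in(0,1)$, $\gamma\ge1$ and $0<\delta<\omega(\gamma,q)$. Let $\nn=\nn_N$ be bounded, and suppose that $\gamma N+\nn\ge N$ and $\delta N$ are integers. Then, as $N\to\infty$,
\[
\log\PP\big[G_{\gamma N+\nn,N}\le\delta N\big]=L_1N^2+L_2N-\frac1{12}\log N+L_4+O\Big(\frac1N\Big),
\]
where $L_1=F_0$ and
\begin{align*}
L_2&=\nn\Big[\log t+(\kappa+\alpha)\log\tfrac{1+u}{2}+\delta\log\tfrac{1+v}{u+v}+\alpha\log(\kappa z)\\
&\qquad\quad+\kappa\log\kappa-\gamma\log\gamma-(\gamma+\delta)\log(\gamma+\delta)\Big],\\
L_4&=F_1+\frac{\nn^2}{2}\log\frac{(1+u)^2\kappa^2z}{4\gamma(\gamma+\delta)} .
\end{align*}
\end{thm}

The cases $\gamma=1$ and $\gamma>1$ are Theorems 1.1 and 1.2 of \cite{BCMS}, where the error is $O(\log N/N)$. We match the coefficients with those printed there in Subsection~\ref{sec:compare}.

For the upper tail, set
\begin{equation}\label{ab}
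a=\Big(\frac{\sqrt{\gamma(\gamma+\delta)}-\sqrt{1+\delta}}{\kappa}\Big)^2,\qquad
b=\Big(\frac{\sqrt{\gamma(\gamma+\delta)}+\sqrt{1+\delta}}{\kappa}\Big)^2,
\end{equation}
and, for $b\le x<1$,
\begin{equation}\label{Phi}
R(x)=(x-a)(x-b),\qquad \Phi(x)=\Phi_{\gamma,\delta}(x)=\frac\kappa2\int_b^x\frac{\sqrt{R(y)}}{y(1-y)}\,dy .
\end{equation}
The closed form of $\Phi$ used in \cite{BCMS} is \eqref{Phiclosed} below.

\begin{thm}[\textbf{Upper tail probability}]\label{thm:upper}
Fix $q\in(0,1)$, $\gamma\ge1$ and $\delta>\omega(\gamma,q)$. Let $\nn=\nn_N$ be bounded, and suppose that $\gamma N+\nn$ and $\delta N$ are integers. Then, as $N\to\infty$,
\[
\log\PP\big[G_{\gamma N+\nn,N}>\delta N\big]=-2\Phi(t)N-\log N+U_3+O\Big(\frac1N\Big),
\]
where
\[
U_3=\log\frac{b-a}{16\pi R(t)\Phi'(t)}-2\nn\,\frac{d}{d\gamma}\Phi_{\gamma,\delta}(t).
\]
\end{thm}

This is \cite[Theorem 1.3]{BCMS}, where the error is $o(1)$.

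\begin{rem}[Rounding of the threshold]
The statements in \cite{BCMS} do not mention that $\delta N$ is an integer, and the upper tail event is printed with $\ge$. The proofs there use the integer threshold $\delta N$ and the complement of $\{G\le\delta N\}$, so we have stated the theorems accordingly. The distinction is visible at this precision: with $\ge$ in Theorem~\ref{thm:upper}, one must add $2\partial_\delta\Phi_{\gamma,\delta}(t)$ to $U_3$. Theorem~\ref{thm:jue} is uniform in $\delta$ and therefore covers every real threshold. One replaces $\delta$ by $\lfloor\delta N\rfloor/N$ for the event $\{G\le\delta N\}$, and by $(\lceil\delta N\rceil-1)/N$ for $\{G\ge\delta N\}$.
\end{rem}

The proof in \cite{BCMS} passes to the Jacobi unitary ensemble (JUE) through Schur function integrals. For the lower tail it inserts the constrained equilibrium measure of \cite{RKC12} into two Riemann--Hilbert theorems of Charlier and Gharakhloo \cite{CG21}, one for each type of lattice. For the upper tail it quotes Forrester's asymptotics of the eigenvalue density \cite{Fo12}. We use none of these results. Our inputs are Johansson's Meixner formula and the classical facts listed in Appendix~\ref{app}.

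\subsection*{Outlook of the paper}
\begin{itemize}
\item Section~\ref{sec:results} states the duality with the JUE and a uniform version of both expansions, explains the idea of the proof, and discusses earlier methods.
\item Section~\ref{sec:duality} derives the duality from a telescoping sum.
\item Section~\ref{sec:jue} proves the uniform expansions and deduces Theorems~\ref{thm:lower} and~\ref{thm:upper}. The main step is Proposition~\ref{prop:pressure}.
\end{itemize}

\section{Duality and further results}\label{sec:results}

\subsection{Jacobi unitary ensemble: uniform large deviation probabilities}

Let $\alpha N$ and $\delta N$ be nonnegative integers. The JUE is the probability measure on $[0,1]^N$ with density proportional to
\[
\mathcal W(x_1,\dots,x_N)=\prod_{i<j}(x_i-x_j)^2\prod_{i=1}^Nx_i^{\alpha N}(1-x_i)^{\delta N}.
\]
We write $P(t)$ for the probability that all $x_i$ lie in $[0,t]$. The following identity is due to \cite{BCMS}. It is reproved in Section~\ref{sec:duality}.

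\begin{thm}[\textbf{Duality between LPP and the JUE}]\label{thm:duality}
With the notation \eqref{params}, we have $\PP[G_{\gamma N,N}\le\delta N]=P(t)$.
\end{thm}

\begin{thm}[\textbf{Uniform large deviation probabilities for the JUE}]\label{thm:jue}
Let $\gamma\ge1$ and $\delta>0$. The following hold as $N\to\infty$, uniformly for $(\gamma,\delta,t)$ in compact subsets of the stated regions.
\begin{itemize}
\item[(a)] \textbf{\textup{(Pulled regime)}} If $b<t<1$, then
\[
1-P(t)=\frac{b-a}{16\pi N}\,\frac{e^{-2N\Phi(t)}}{R(t)\Phi'(t)}\Big(1+O\Big(\frac1N\Big)\Big).
\]
\item[(b)] \textbf{\textup{(Pushed regime)}} If $0<t<b$, then
\[
\log P(t)=N^2F_0-\frac1{12}\log N+F_1+O\Big(\frac1N\Big).
\]
\end{itemize}
\end{thm}

The compact sets may meet $\gamma=1$. Part (b) thus confirms the uniformity suggested in \cite[Remark 1]{BCMS}.

Here is the idea behind (b). Condition the particles to lie in $[0,t]$, and let $Y(x)$ be the force that they and the external field exert on a test particle at $x\in(t,1)$. For an explicit rational function $f$ and every such $x$, we have the exact identity
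\[
4t(1-t)\frac{P'(t)}{P(t)}=N^2f(x)+x(1-x)(x-t)\,\EE\,Y(x)^2 .
\]
The left side, which we call the pressure on the wall $t$, is therefore at least $N^2\max f$. At a point where the mean force vanishes, the last term is a variance, which is bounded. So the pressure is $N^2\max f+O(1)$. A second identity, evaluated at the maximiser $z$ of $f$, identifies the $O(1)$ term. We then integrate from $t=0$, where $P$ reduces to a ratio of Selberg integrals.

\subsection{Related works}

Our two identities are the first two loop equations. They were used for asymptotics by Johansson \cite{Joh98}, and for a hard wall by Borot, Eynard, Majumdar and Nadal \cite{BEMN11}. The closest rigorous work is that of Borot and Guionnet \cite{BG13}, who obtain all-order expansions for general one-cut models. As in \cite{GMS07}, they can draw a priori bounds from convexity, and we do the same. Their method also uses convergence to the equilibrium measure, large deviations of the extreme particles, and the inversion of a linear operator. The positivity argument above removes these three steps in the present model.

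Loop equations are combined with positivity in the numerical matrix bootstrap \cite{Lin20}, and the pressure viewpoint appears in \cite{CFLV19}. Fixing a constant by integrating from a degenerate interval is the strategy of Deift, Its and Krasovsky \cite{DIK08}. The function $\mathcal S$ in Lemma~\ref{lem:deriv} is, up to sign, the energy computed in \cite{RKC12}. The identity \eqref{rho} used for the upper tail is of a classical type, see \cite{Led04}. A $q$-deformation of Theorem~\ref{thm:duality} is proved in \cite{BJS26}.

\section{Duality relation}\label{sec:duality}

\begin{proof}[Proof of Theorem~\ref{thm:duality}]
Put $k=\alpha N$ and $K=\delta N+N-1$. By \cite[Proposition 1.3]{Joh00}, $\PP[G_{\gamma N,N}\le\delta N]$ is the probability that $\max\nu_i\le K$, when $\nu\in\mathbb Z_{\ge0}^N$ has mass proportional to
\[
\prod_{i<j}(\nu_i-\nu_j)^2\prod_{i=1}^N\frac{(\nu_i+k)!}{\nu_i!}(1-t)^{\nu_i}.
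\]
Write one Vandermonde factor in the monic basis $\nu(\nu-1)\cdots(\nu-i+1)$ and the other in the monic basis $(\nu+k+1)\cdots(\nu+k+j)$, where $0\le i,j<N$. By the Cauchy--Binet formula, the probability equals $\det M_K/\det M_\infty$, where
\[
(M_K)_{ij}=\sum_{\nu=i}^K\frac{(\nu+k+j)!}{(\nu-i)!}(1-t)^\nu .
\]
For integers $r,J\ge0$,
\[
t^{r+1}\sum_{\nu=0}^J\frac{(\nu+r)!}{\nu!}(1-t)^\nu=\frac{(J+r+1)!}{J!}\int_0^tx^r(1-x)^J\,dx,
\]
because both sides vanish at $t=0$ and the derivative of the left side telescopes. For $J=\infty$ the left side equals $r!$. Taking $r=k+i+j$ and $J=K-i$ gives
\begin{align*}
(M_K)_{ij}&=\frac{(1-t)^i}{t^{k+i+j+1}}\,\frac{(K+k+j+1)!}{(K-i)!}\int_0^tx^{k+i+j}(1-x)^{K-i}\,dx,\\
(M_\infty)_{ij}&=\frac{(1-t)^i}{t^{k+i+j+1}}\,(k+i+j)!\,.
\end{align*}
The prefactors split into row and column factors. Hence, up to a constant independent of $t$, the probability is
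\[
\det\Big(\int_0^tx^i(1-x)^{N-1-i}\cdot x^j\cdot x^{\alpha N}(1-x)^{\delta N}dx\Big)_{i,j=0}^{N-1}.
\]
The functions $x^i(1-x)^{N-1-i}$ form a basis of the polynomials of degree less than $N$. By Andr\'eief's identity, the determinant is a constant multiple of $P(t)$. Both probabilities tend to $1$ as $t\to1$, so they coincide.
\end{proof}

\section{Large deviation probabilities of the JUE}\label{sec:jue}

\subsection{A maximisation in one variable}

Define
\begin{equation}\label{g}
s(x)=x(1-x),\qquad g(x)=\frac{\alpha^2}{x}+\frac{\delta^2}{1-x}-\kappa^2=\frac{\kappa^2R(x)}{s(x)},
\end{equation}
and
\[
p(x)=(x-t)s(x),\qquad f(x)=(t-x)g(x).
\]
The second form of $g$ follows from \eqref{ab}, and so do the relations
\begin{equation}\label{1-b}
\kappa\sqrt{1-a}=\sqrt{(1+\delta)(\gamma+\delta)}+\sqrt\gamma,\qquad
\kappa\sqrt{1-b}=\sqrt{(1+\delta)(\gamma+\delta)}-\sqrt\gamma .
\end{equation}
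Since $(1+\delta)(\gamma+\delta)=\gamma+\delta\kappa$, the inequality $t<b$ is equivalent to $q^2\kappa+2q\sqrt\gamma>\delta$, that is, to $\delta<\omega(\gamma,q)$. Likewise, $t>b$ is equivalent to $\delta>\omega(\gamma,q)$.

Let $\mathcal P=\{(\gamma,\delta,t):\gamma\ge1,\ \delta>0,\ 0\le t<b\}$. Note that $\mathcal P$ includes the faces $\gamma=1$ and $t=0$.

\begin{lem}\label{lem:z}
On $\mathcal P$, the point $z$ exists and is a smooth function of the parameters. It lies in $(t,b)$ and maximises $f$ over $(t,1)$. The maximum $h=f(z)$ satisfies
\begin{gather}
h=\kappa^2(z-t)^2w>0,\qquad t-\mm=t(1-t)w,\qquad 1-\mm=(1-t)v^2,\label{h}\\
s(x)\big(h-f(x)\big)=\kappa^2(x-z)^2(x-\mm).\label{cubic}
\end{gather}
\end{lem}

\begin{proof}
Let $c=\max(a,t)$. The function $f$ is positive on $(c,b)$, tends to zero at both ends of this interval, and is nonpositive on the rest of $(t,1)$. So it has a maximiser in $(c,b)$. The derivative
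\[
f'(x)=\kappa^2-\frac{\alpha^2t}{x^2}-\frac{\delta^2(1-t)}{(1-x)^2}
\]
is strictly concave, and it is positive somewhere to the left of the maximiser. Hence the maximiser is the largest zero $z$ of $f'$, and $f''(z)<0$. The implicit function theorem gives the smoothness.

Equation \eqref{zeq} reads $tu^2+(1-t)v^2=1$, which gives the last two identities in \eqref{h}. Since $g'(z)=\kappa^2w$, the equation $f'(z)=0$ also reads $g(z)=-\kappa^2(z-t)w$, which gives the first. Finally, the left side of \eqref{cubic} is a cubic with leading coefficient $\kappa^2$, a double zero at $z$, and the value $-\alpha^2t$ at $x=0$.
\end{proof}

In particular $w>0$, $1-u^2=(1-t)w>0$ and $0\le\mm\le t<z$. So $F_0-\gamma\log t$ and $F_1$ are smooth on $\mathcal P$.

\subsection{The pressure on the wall}

In this subsection $(\gamma,\delta,t)$ ranges over a compact subset of $\mathcal P$, with $t>0$. All implied constants depend only on that set, so they stay bounded as $t\to0$. The expectation $\EE$ refers to the JUE conditioned on $[0,t]^N$. We put
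\[
H=4t(1-t)\frac{P'(t)}{P(t)},\qquad
Y(x)=\sum_{i=1}^N\frac{2}{x-x_i}+N\Big(\frac\alpha x-\frac{\delta}{1-x}\Big),\qquad \bar Y=\EE Y .
\]

\begin{lem}[\textbf{Concentration}]\label{lem:conc}
Let $\chi\in C^1[0,t]$ be real, and let $F=\sum\chi(x_i)-\EE\sum\chi(x_i)$. Then $\EE F^2\le C$ and $\EE F^4\le5C^2$, where $C=2t\|\chi'\|_\infty^2/\delta$.
\end{lem}

\begin{proof}
Order the particles and write $x_i=\tau_i^2$. On the convex set $0<\tau_1<\dots<\tau_N<\sqrt t$, the density is proportional to
\[
\prod_{i<j}(\tau_j-\tau_i)^2(\tau_j+\tau_i)^2\prod_i\tau_i^{2\alpha N+1}(1-\tau_i^2)^{\delta N}.
\]
Every factor is log-concave, and the last ones make the Hessian of minus the logarithm at least $2\delta N$. Moreover $|\nabla_\tau F|^2\le4tN\|\chi'\|_\infty^2=2\delta NC$. The Poincar\'e inequality (A1), applied to $F$ and to $F^2$, gives $\EE F^2\le C$ and $\Var(F^2)\le4C\,\EE F^2$.
\end{proof}

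Consequently, $Y(x)-\bar Y(x)$ and $Y'(x)-\bar Y'(x)$ are $O(\sqrt t)$ in $L^4$ whenever $x\in\mathbb C$ stays at a fixed positive distance from $[0,t]$.

\begin{lem}[\textbf{Integration by parts}]\label{lem:loop}
We have
\begin{gather}
H=N^2f(x)+p(x)\,\EE\,Y(x)^2,\qquad x\in\mathbb C\setminus([0,t]\cup\{1\}),\label{loop1}\\
\EE\big[Y\cdot(pY^2)'\big](z)=-\tfrac23\,(p\bar Y)'''(z).\label{loop2}
\end{gather}
\end{lem}

\begin{proof}
For a smooth function $\xi$ with $\xi(0)=0$, set
\[
\mathcal D\xi=\frac1{\mathcal W}\sum_i\partial_i\big(\xi(x_i)\mathcal W\big)
=\sum_{i,j}\frac{\xi(x_i)-\xi(x_j)}{x_i-x_j}+N\sum_i\xi(x_i)\Big(\frac{\alpha}{x_i}-\frac{\delta}{1-x_i}\Big),
\]
where the diagonal terms are $\xi'(x_i)$. The divergence theorem gives
\[
\EE\,\mathcal D\xi=\xi(t)\,P'(t)/P(t).
\]
If also $\xi(t)=0$, it gives $\EE[F\,\mathcal D\xi]=-\EE\sum_i\xi(x_i)\partial_iF$ for smooth $F$.

First take
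\[
\xi(y)=\frac{s(y)}{x-y}=\frac{s(x)}{x-y}+x+y-1 .
\]
With $S=\sum_i(x-x_i)^{-1}$ and $U=\alpha/x-\delta/(1-x)$, the two sums in $\mathcal D\xi$ equal $s(x)S^2+N^2$ and $Ns(x)US+N^2(\alpha+\delta)$. Since $Y=2S+NU$ and $sU^2=g+4(1+\alpha+\delta)$, we get $4\mathcal D\xi=s(x)Y(x)^2-N^2g(x)$. Multiplying by $x-t$,
\begin{equation}\label{pointwise}
4\,\mathcal D\xi_x=p(x)Y(x)^2+N^2f(x),\qquad\text{where }\ \xi_x(y)=\frac{(x-t)s(y)}{x-y}.
\end{equation}
As $\xi_x(t)=t(1-t)$, taking expectations proves \eqref{loop1}.

Next, $\partial_x\xi_x(y)=-p(y)/(x-y)^2$ vanishes at $y=0$ and at $y=t$. Differentiate \eqref{pointwise} at $x=z$, where $f'$ vanishes, and test against $F=Y(z)$. This gives
\[
\EE\big[Y\cdot(pY^2)'\big](z)=8\,\EE\sum_i\frac{p(x_i)}{(z-x_i)^4}.
\]
Finally, $p(x)Y(x)-2\sum_ip(x_i)/(x-x_i)$ is a polynomial in $x$ of degree at most two. Hence $(pY)'''(z)=-12\sum_ip(x_i)(z-x_i)^{-4}$, and \eqref{loop2} follows.
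\end{proof}

\begin{prop}[\textbf{Expansion of the pressure}]\label{prop:pressure}
As $N\to\infty$,
\[
H=N^2h+h_1+O\Big(\frac tN\Big),\qquad\text{where }\ h_1=\frac{s(z)\,(t-\mm)^2}{4(z-\mm)^2(z-t)} .
\]
\end{prop}

\begin{proof}
Let $E=H-N^2h$. Taking $x=z$ in \eqref{loop1} shows that
\begin{equation}\label{E}
E=p(z)\,\EE\,Y(z)^2\ge0 .
\end{equation}

\emph{Step 1: $E=O(t)$.} For $x\in(t,1)$ we have
\[
f(x)\le(x-t)\Big(\kappa^2-\frac{\delta^2}{1-x}\Big),\qquad \bar Y(x)\ge-\frac{N\delta}{1-x}.
\]
The first bound shows that $h<\kappa^2(z-t)$, so the point $x_0=t+h/(2\kappa^2)$ lies in $(t,z)$. If $\bar Y(x_0)\le0$, then the two bounds, \eqref{loop1} and Lemma~\ref{lem:conc} give
\[
N^2h\le H\le N^2\kappa^2(x_0-t)+p(x_0)\Var Y(x_0)=\tfrac12N^2h+O(1).
\]
This is impossible for large $N$, so $\bar Y(x_0)>0$. Since $\bar Y(x)\to-\infty$ as $x\uparrow1$, the function $\bar Y$ has a zero $x_*\in(x_0,1)$. At this point \eqref{loop1} reads
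\[
H=N^2f(x_*)+p(x_*)\Var Y(x_*)\le N^2h+O(t).
\]

\emph{Step 2: the mean force near $z$.} On the disc $|x-z|\le\frac12\min(z-t,1-z)$, define the analytic functions
\[
r(x)=\sqrt{(x-\mm)(x-t)},\qquad\theta(x)=\kappa(x-z)r(x).
\]
By \eqref{cubic}, $\theta^2=p\,(h-f)$. Therefore \eqref{loop1}, Step 1 and Lemma~\ref{lem:conc} give
\[
(p\bar Y)^2=N^2\theta^2+pE-p^2\,\EE(Y-\bar Y)^2=N^2\theta^2+O(t).
\]
On the boundary circle $|\theta|$ is bounded below. Hence $p\bar Y=\pm N\theta+O(t/N)$ there, and by continuity the sign is the same on the whole circle. Cauchy's formula yields, with this sign,
\begin{equation}\label{mean}
\bar Y'(z)=\pm\frac{N\kappa\,r(z)}{p(z)}+O\Big(\frac tN\Big),\qquad
(p\bar Y)'''(z)=\pm3N\kappa\,r''(z)+O\Big(\frac tN\Big).
\end{equation}

\emph{Step 3: the value of $E$.} Evaluate all functions at $z$. By \eqref{E} and Step 1 we have $\bar Y=O(\sqrt t)$, so $Y=O(\sqrt t)$ in $L^4$ by Lemma~\ref{lem:conc}. The left side of \eqref{loop2} is then
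\[
2\bar Y'E+2p\,\EE\big[Y^2(Y'-\bar Y')\big]+p'\,\EE\,Y^3=2\bar Y'E+O(t^{3/2}).
\]
Insert \eqref{mean} into \eqref{loop2}. The sign cancels, and we obtain
\[
E=-\frac{p\,r''}{r}+O\Big(\frac tN\Big).
\]
Since $r''=-(t-\mm)^2/(4r^3)$, the main term equals $h_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:jue} (b)}

It remains to integrate Proposition~\ref{prop:pressure}. The next lemma supplies the primitives.

\begin{lem}\label{lem:deriv}
On $\mathcal P\cap\{t>0\}$ we have
\[
4t(1-t)\,\partial_tF_0=h,\qquad4t(1-t)\,\partial_tF_1=h_1 .
\]
Moreover, $L_2=\nn\,\partial_\gamma F_0$ and $L_4=F_1+\frac12\nn^2\,\partial_\gamma^2F_0$.
\end{lem}

\begin{proof}
By continuity we may assume $\alpha>0$. For $x\ne y$ in $(0,1)$, consider the symmetric function
\begin{align*}
\mathcal S(x,y)&=\log\tfrac{|y-x|}{4}-\tfrac{\alpha^2}{4}\log(xy)-\tfrac{\delta^2}{4}\log\big((1-x)(1-y)\big)+\kappa\alpha\log\tfrac{\sqrt x+\sqrt y}{2}\\
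&\quad+\kappa\delta\log\tfrac{\sqrt{1-x}+\sqrt{1-y}}{2}-\alpha\delta\log\tfrac{\sqrt{x(1-y)}+\sqrt{y(1-x)}}{2}.
\end{align*}
Substituting $\sqrt\mm=u\sqrt t$ and $\sqrt{1-\mm}=v\sqrt{1-t}$ shows that \eqref{F0} is the same as
\begin{equation}\label{F0S}
F_0=\mathcal S(\mm,t)+\phi(\alpha)+\phi(\delta)+\phi(\kappa)-\phi(\gamma)-\phi(1+\delta)-\phi(\gamma+\delta).
\end{equation}
Put $A=\sqrt{x/y}$ and $B=\sqrt{(1-x)/(1-y)}$. The operator $(y-x)\partial_y$ maps the six logarithms in $\mathcal S$, in order, to
\[
1,\qquad1-A^2,\qquad1-B^2,\qquad\tfrac{1-A}2,\qquad\tfrac{1-B}2,\qquad\tfrac{1-AB}2 .
\]
Adding up and using $\kappa=2+\alpha+\delta$, and then using the symmetry, we find
\[
\partial_y\mathcal S=\frac{(\kappa-\alpha A-\delta B)^2}{4(y-x)},\qquad
\partial_x\mathcal S=\frac{(\kappa-\alpha/A-\delta/B)^2}{4(x-y)} .
\]
At $(x,y)=(\mm,t)$ we have $(A,B)=(u,v)$, and $\alpha/u+\delta/v=\kappa$. So $\partial_x\mathcal S$ vanishes there together with its first derivatives in all variables and parameters. It follows that the first and second derivatives of \eqref{F0S} may be computed with $\mm$ held fixed. Doing so in $\gamma$ gives $L_2$ and $L_4$. For the derivative in $t$, note that $\kappa-\alpha u-\delta v=-g(z)/\kappa=\kappa(z-t)w$. By \eqref{h}, this gives $\partial_tF_0=h/(4t(1-t))$.

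For $F_1$, abbreviate $X=z-\mm$, $T=z-t$ and $s=s(z)$. By \eqref{cubic} we have $f''(z)=-2\kappa^2X/s$, while $\partial_tf'=g'$ equals $\kappa^2w$ at $z$. So we may use $z$ as the variable in place of $t$. With a dot for $d/dz$,
\[
\dot t=\frac{2X}{sw},\qquad\frac{\dot w}{w}=\frac{\dot t-2}{T},\qquad\dot X=3-\dot t+\frac{2XT}{s}.
\]
The second formula follows from $f''=-2g'-Tg''$. The third follows by differentiating the relation $2z+\mm=t+a+b+h/\kappa^2$, which is the coefficient of $x^2$ in \eqref{cubic}, and using $\partial_th=g(z)=-\kappa^2Tw$. Therefore
\begin{align*}
-24\dot F_1&=\frac{2\dot s}{s}+\frac{4\dot w}{w}+\frac{3\dot T}{T}+\frac{\dot X}{X}\\
&=\frac3X-\frac5T+\frac{2(1-z-t)}{s}+\dot t\,\frac{X-T}{XT}=\frac3X-\frac3T .
\end{align*}
In the last step we used $X-T=t(1-t)w$ and $(1-z-t)T+t(1-t)=s$. Dividing by $\dot t$ gives $\partial_tF_1=sw(t-\mm)/(16X^2T)=h_1/(4t(1-t))$.
\end{proof}

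\begin{proof}[Proof of Theorem~\ref{thm:jue} \textup{(b)}]
The segments joining $(\gamma,\delta,t)$ to $(\gamma,\delta,0)$ stay in a compact subset of $\mathcal P$. Along them, Proposition~\ref{prop:pressure} and Lemma~\ref{lem:deriv} give
\[
\partial_t\big(\log P-N^2F_0-F_1\big)=O(1/N).
\]
It therefore suffices to show that $\log P-N^2F_0-F_1$ has a limit as $t\to0$, equal to $-\frac1{12}\log N+O(1/N)$.

Rescale $x_i\mapsto tx_i$. By Selberg's formula (A2),
\[
\lim_{t\to0}\frac{P(t)}{t^{\gamma N^2}}=\frac{Z_N(\alpha N,0)}{Z_N(\alpha N,\delta N)}=\prod_c\mathsf G(cN+1)^{\pm1}.
\]
Here $c$ runs over $1,\gamma,\delta,\kappa$ with the sign $+$, and over $1+\gamma$, $1+\delta$, $\gamma+\delta$ with the sign $-$. We have $\sum\pm1=1$ and $\sum\pm c=\sum\pm c^2=0$. By (A3), the logarithm of the product is
\[
N^2\sum\pm\phi(c)-\frac1{12}\log N+\zeta'(-1)-\frac1{12}\sum\pm\log c+O(N^{-2}).
\]
On the other hand, at $t=0$ we have
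\[
z=\frac{1+\gamma}{\kappa},\qquad u=\frac{\gamma-1}{\gamma+1},\qquad v=1,\qquad w=\frac{4\gamma}{(1+\gamma)^2},\qquad\mm=0 .
\]
Substituting in \eqref{F0} and \eqref{F1} gives $F_0-\gamma\log t=\sum\pm\phi(c)$ and $F_1=\zeta'(-1)-\frac1{12}\sum\pm\log c$ at $t=0$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:jue} (a)}

We first record the closed form
\begin{equation}\label{Phiclosed}
\begin{split}
\Phi(x)&=-\log\frac{2x-a-b+2\sqrt R}{b-a}+\alpha\log\frac{\sqrt{ab}+x-\sqrt R}{(\sqrt a+\sqrt b)\sqrt x}\\
&\quad+\delta\log\frac{\sqrt{(1-a)(1-b)}+1-x+\sqrt R}{(\sqrt{1-a}+\sqrt{1-b})\sqrt{1-x}},
\end{split}
\end{equation}
where $R=R(x)$. Indeed, the right side vanishes at $b$. Since $\sqrt{ab}=\alpha/\kappa$ and $\sqrt{(1-a)(1-b)}=\delta/\kappa$, its derivative is
\[
\frac1{2\sqrt R}\Big(-2+\frac{\alpha^2}{\kappa x}-\alpha+\frac{\delta^2}{\kappa(1-x)}-\delta\Big)=\frac{g}{2\kappa\sqrt R}=\frac{\kappa\sqrt R}{2s}.
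\]
From \eqref{Phiclosed}, \eqref{ab} and \eqref{1-b} we read off
\begin{equation}\label{Lambda}
\lim_{x\uparrow1}\frac{e^{-2\Phi(x)}}{(1-x)^{\delta}}=\Lambda:=\frac{(1+\delta)^{1+\delta}(\gamma+\delta)^{\gamma+\delta}}{\gamma^\gamma\delta^{2\delta}} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:jue} \textup{(a)}]
Let $\rho$ be the one-point function of the unconditioned JUE, and let $I(x)=\int_x^1\rho$. By (A4) the two-point function is at most $\rho(x)\rho(y)$, so the Bonferroni inequalities give
\begin{equation}\label{bonf}
I(x)-\tfrac12I(x)^2\le1-P(x)\le I(x).
\end{equation}
We determine $I$ up to a constant factor, and then find the factor by letting $x\uparrow1$. All estimates are uniform for $x\in[t,1)$, and $C$ denotes quantities that are independent of $x$.

Let $\psi_+=\psi_N$ and $\psi_-=\psi_{N-1}$ be the Jacobi functions in (A4). Their differential equations read
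\[
(s\psi_\pm')'=\tfrac14\big(N^2g\mp2\kappa N\big)\psi_\pm .
\]
Together with the Christoffel--Darboux formula, they give
\begin{equation}\label{rho}
(s\rho)'=C\psi_+\psi_- .
\end{equation}
In the variable $\sigma=\log\frac{x}{1-x}$, for which $d\sigma=dx/s$, the equations become
\[
\partial_\sigma^2\psi_\pm=V_\pm\psi_\pm,\qquad V_\pm=\tfrac14\big(N^2\kappa^2R\mp2\kappa Ns\big).
\]
For large $N$, the functions $V_\pm/N^2$ are bounded below on $[t,1]$ and have bounded $x$-derivatives. Hence $V_\pm^{-1/4}\partial_\sigma^2V_\pm^{-1/4}=O(s/N)$, and the error integral in the Liouville--Green theorem (A5) is $O(1/N)$. Both $\psi_\pm$ tend to zero as $\sigma\to\infty$, so (A5) applies to them. Since $\sqrt{V_+}+\sqrt{V_-}=N\kappa\sqrt R+O(s^2/N)$, we obtain
\[
\psi_+\psi_-=CR^{-1/2}e^{-2N\Phi}\big(1+O(1/N)\big).
\]
The function $1/\Phi'=2s/(\kappa\sqrt R)$ is smooth on $[t,1]$. For $\chi$ smooth and positive on $[t,1]$, an integration by parts therefore gives
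\[
\int_x^1\chi\,e^{-2N\Phi}=\frac{\chi(x)\,e^{-2N\Phi(x)}}{2N\Phi'(x)}\big(1+O(1/N)\big).
\]
Applying this to \eqref{rho} yields $\rho=CR^{-1}e^{-2N\Phi}(1+O(1/N))$. Applying it once more yields
\begin{equation}\label{I}
I(x)=C_N\,\frac{e^{-2N\Phi(x)}}{R(x)\Phi'(x)}\big(1+O(1/N)\big)
\end{equation}
for some $C_N$ independent of $x$.

Now fix $N$, put $\ell=\delta N$, and let $x\uparrow1$. By \eqref{Lambda}, and since $R(1)=\delta^2/\kappa^2$, the fraction in \eqref{I} is asymptotic to $2\kappa^2\delta^{-3}\Lambda^N(1-x)^{\ell+1}$. By \eqref{bonf} and Theorem~\ref{thm:duality}, $I(x)$ is asymptotic to $\PP[G_{\gamma N,N}>\ell]$ with $q^2=1-x$. As $q\to0$, this event is dominated by the arrays of total weight $\ell+1$ supported on an up-right path. Such an array amounts to a multiset of $\ell+1$ rows and a multiset of $\ell+1$ columns. Hence $I(x)/(1-x)^{\ell+1}$ tends to
\[
\binom{\gamma N+\ell}{\ell+1}\binom{N+\ell}{\ell+1}
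=\frac{\sqrt{\gamma(1+\delta)(\gamma+\delta)}}{2\pi N\delta^3}\,\Lambda^N\big(1+O(1/N)\big),
\]
where we used Stirling's formula. The square root equals $\kappa^2(b-a)/4$, so
\[
C_N=\frac{b-a}{16\pi N}\big(1+O(1/N)\big).
\]
In particular $I(t)$ is exponentially small, and \eqref{bonf} completes the proof.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:lower} and~\ref{thm:upper}}

Apply Theorems~\ref{thm:duality} and~\ref{thm:jue} with $\gamma$ replaced by $\gamma+\nn/N$, and expand in $\nn/N$. For the lower tail, $F_0$ and $F_1$ are smooth up to $\gamma=1$, and Lemma~\ref{lem:deriv} identifies the Taylor coefficients. This proves Theorem~\ref{thm:lower}.

The same argument proves Theorem~\ref{thm:upper}, except when $\gamma=1$ and $\nn<0$. For that case, note that \eqref{ab} and \eqref{Phi} make sense for $\gamma$ near $1$ and are smooth in $\gamma$. With $(n,m,\ell)=(\gamma N,N,\delta N)$, we have
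\[
N\kappa=n+m+\ell,\qquad N^2g(x)=\frac{(n-m)^2}{x}+\frac{\ell^2}{1-x}-(n+m+\ell)^2 .
\]
So $a$, $b$ and $N\Phi$ are symmetric in $n$ and $m$, as is the law of $G_{n,m}$. The formula in Theorem~\ref{thm:jue} (a) therefore also gives $\PP[G_{n,m}>\ell]$ when $n<m$, and the expansion goes through. \qed

\subsection{Comparison with the formulas of \cite{BCMS}}\label{sec:compare}

For $\gamma>1$, the coefficients in \cite[Theorem 1.2]{BCMS} are written in terms of the solution in $(0,a)$ of
\[
\alpha\sqrt{\frac t\mm}+\delta\sqrt{\frac{1-t}{1-\mm}}=\kappa .
\]
This is our $\mm$: the equation is $\alpha/u+\delta/v=\kappa$, and \eqref{cubic} at $x=a$ shows that $\mm<a$. Their $L_1$ is \eqref{F0S}. Their $L_2$ and their $\nn^2$ term are the $\gamma$-derivatives of \eqref{F0S} at fixed $\mm$, as in Lemma~\ref{lem:deriv}. The rest of their $L_4$ is
\[
\zeta'(-1)-\frac16\log\frac{t-\mm}{4}-\frac18\log Q_1-\frac1{24}\log Q_2-\frac1{12}\log\frac{\alpha\delta\kappa}{\gamma(1+\delta)(\gamma+\delta)},
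\]
where
\begin{align*}
Q_1&=\frac{\alpha}{\sqrt{\mm t}}-\frac{\delta}{\sqrt{(1-\mm)(1-t)}}=\frac{\kappa(z-t)}{t(1-t)},\\
Q_2&=\frac{\alpha\sqrt t}{\mm^{3/2}}-\frac{\delta\sqrt{1-t}}{(1-\mm)^{3/2}}=\frac{\kappa^5z^2(1-z)^2(z-\mm)}{\alpha^2\delta^2\,t(1-t)} .
\end{align*}
Since $t-\mm=t(1-t)w$, this is $F_1$.

For $\gamma=1$ we have $u=\mm=0$, $v=1/q$, $\kappa z=2+\delta-\delta q$ and $\kappa(z-t)=q(2q+\delta q-\delta)$. Theorem~\ref{thm:lower} then gives
\begin{align*}
L_1&=\log\tfrac{1-q}2+(1+\delta)^2\log\tfrac{1+q}2-\tfrac{\delta^2}2\log q+\phi(\delta)+\phi(2+\delta)-2\phi(1+\delta),\\
L_2&=\nn\big[\log\tfrac{1-q^2}4+\delta\log\tfrac{1+q}2+(2+\delta)\log(2+\delta)-(1+\delta)\log(1+\delta)\big],\\
L_4&=\zeta'(-1)+\tfrac1{12}\log\tfrac{2(1+\delta)^2}{\delta(2+\delta)}-\tfrac18\log\tfrac{(2q+\delta q-\delta)(2+\delta-\delta q)}{4q}+\tfrac{\nn^2}2\log\tfrac{(2+\delta-\delta q)(2+\delta)}{4(1+\delta)} .
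\end{align*}
These are the coefficients of \cite[Theorem 1.1]{BCMS}.

\appendix

\section{Classical results used in the proofs}\label{app}

\noindent\textbf{(A1) Poincar\'e inequality} (\cite[Theorem 4.1]{BL76}; see \cite[Section 2]{BL00} for convex domains). Let $e^{-V}dx$ be a probability measure on an open convex subset of $\mathbb R^N$, with $V\in C^2$ and $\operatorname{Hess}V\ge\lambda>0$. Then $\Var F\le\lambda^{-1}\EE|\nabla F|^2$ for $F\in C^1$ with bounded gradient.

\smallskip
\noindent\textbf{(A2) Selberg's integral} \cite[Chapter 4]{Fo10}. Let $\mathsf G$ be the Barnes function. For $k,\ell\ge0$, the integral of $\prod_{i<j}(x_i-x_j)^2\prod_ix_i^k(1-x_i)^\ell$ over $[0,1]^N$ is
\[
Z_N(k,\ell)=\frac{\mathsf G(N+2)\,\mathsf G(N+k+1)\,\mathsf G(N+\ell+1)\,\mathsf G(N+k+\ell+1)}{\mathsf G(k+1)\,\mathsf G(\ell+1)\,\mathsf G(2N+k+\ell+1)} .
\]

\smallskip
\noindent\textbf{(A3) Barnes' expansion} \cite[Section 5.17]{NIST}. As $x\to+\infty$,
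\[
\log\mathsf G(x+1)=\phi(x)-\tfrac34x^2+\tfrac x2\log(2\pi)-\tfrac1{12}\log x+\zeta'(-1)+O(x^{-2}).
\]

\smallskip
\noindent\textbf{(A4) Jacobi functions} (\cite[Chapter 5]{Fo10}, \cite[Chapter 18]{NIST}). Let $\psi_j$ be $x^{k/2}(1-x)^{\ell/2}$ times the $j$th orthonormal polynomial for the weight $x^k(1-x)^\ell$ on $[0,1]$. Then
\[
\big(x(1-x)\psi_j'\big)'=\frac14\Big(\frac{k^2}x+\frac{\ell^2}{1-x}-(2j+k+\ell)(2j+k+\ell+2)\Big)\psi_j .
\]
For $(k,\ell)=(\alpha N,\delta N)$, the JUE is determinantal with kernel $\sum_{j<N}\psi_j(x)\psi_j(y)$. By the Christoffel--Darboux formula, its one-point function is a constant multiple of $\psi_N'\psi_{N-1}-\psi_{N-1}'\psi_N$.

\smallskip
\noindent\textbf{(A5) Liouville--Green theorem} \cite[Chapter 6, Theorem 2.1]{Olv}. Let $V\in C^2[\sigma_0,\infty)$ be bounded below by a positive constant, and suppose that
\[
\eta=\int_{\sigma_0}^\infty\big|V^{-1/4}(V^{-1/4})''\big|\,d\sigma<\infty .
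\]
Then every solution of $\psi''=V\psi$ that tends to zero at $+\infty$ is a constant multiple of $V^{-1/4}\exp(-\int_{\sigma_0}^\sigma\sqrt V)\,(1+\varepsilon(\sigma))$, where $|\varepsilon|\le e^{\eta/2}-1$.

\end{document}
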